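\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\X}{\mathbb X}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Dp}{{\mathbb D_p}}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\Exp}{\mathrm e}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\zz}{\langle z\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[The Blackstock--Crighton equation with data of small amplitude]
{Global well-posedness and optimal regularity for the Blackstock--Crighton equation with data of small amplitude}
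\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Blackstock--Crighton equation in a bounded domain of $\R^n$ with inhomogeneous Dirichlet or Neumann conditions. Brunnhuber and Meyer solved the Dirichlet problem globally for data that are small in the trace spaces of maximal $L_p$-regularity, where $p>\max\{(n+2)/4,n/3\}$. We show that smallness is needed only in a scaling-critical norm of $L_\infty$-type, which for homogeneous boundary values is equivalent to the amplitude of the solution. Optimal $L_p$-regularity and exponential decay then hold for data of arbitrary $L_p$-size, with no lower bound on $p>1$. Smallness in the $L_p$-trace spaces suffices if and only if $p>(n+2)/4$.

For the Neumann problem we prove that small data give a global solution of bounded amplitude exactly when one explicit functional of the data vanishes. Zero mean is neither necessary nor sufficient for this. In particular, some arbitrarily small smooth data of mean zero have no global solution, which corrects an earlier statement.
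\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The models of nonlinear acoustics add to the linear theory of sound the quadratic terms that become relevant, for instance, in high-intensity ultrasound. They are meant for waves whose pressure and particle velocity are small. Global existence theorems usually ask that derivatives of these quantities be small as well, so that the admissible amplitude tends to zero as the frequency grows. We remove this restriction for the Blackstock--Crighton equation
\begin{equation}\label{BC}
Lu:=(a\Delta-\del_t)(u_{tt}-b\Delta u_t-c^2\Delta u)=\big(k u_t^2+s|\nabla u|^2\big)_{tt},
\end{equation}
which goes back to \cite{Bla63,Cri79}. Here $u$ is the velocity potential, $u_t$ is proportional to the acoustic pressure, and $a,b,c,k$ are positive constants. The values $s=0$ and $s=1$ give the Westervelt and the Kuznetsov type of nonlinearity.

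Let $\Om\subset\R^n$, $n\ge1$, be a bounded domain with smooth boundary $\Gamma$. We write $\gamma_Du=u|_\Gamma$ and $\gamma_Nu=\del_\nu u|_\Gamma$. For $B=D$ or $B=N$ we impose
\begin{equation}\label{data}
(\gamma_Bu,\gamma_B\Delta u)=(g,h)\ \text{ on }\R_+\times\Gamma,\qquad (u,u_t,u_{tt})|_{t=0}=(u_0,u_1,u_2)\ \text{ in }\Om .
\end{equation}

The homogeneous Dirichlet problem in dimensions $n\le3$ was solved for small data by energy methods in \cite{BrKa14,Bru16}. Our starting point is the work of Brunnhuber and Meyer \cite{BrMe15}. They characterized the data for which the linearized problem has a solution in $W^3_p(\R_+;L_p(\Om))\cap W^1_p(\R_+;W^4_p(\Om))$ with an exponential weight. In \cite[Theorem 3.6]{BrMe15} they deduced global well-posedness of the Dirichlet problem for $p>\max\{(n+2)/4,n/3\}$, $p\neq3/2$, provided that
\begin{equation}\label{oldsmall}
\|u_0\|_{W^4_p}+\|u_1\|_{W^{4-2/p}_p}+\|u_2\|_{W^{2-2/p}_p}
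\end{equation}
and the corresponding norms of $g$ and $h$ are small. Later work treats a hierarchy of related models \cite{KaTh18}, time-periodic solutions \cite{CeKy19}, an abstract version with nonlocal initial conditions \cite{GLP21}, and a related Cauchy problem with small Sobolev data \cite{CIP23}. We know of no result that weakens the smallness condition or enlarges the range of $p$ for \eqref{BC}, \eqref{data}. For the second-order Westervelt and Kuznetsov equations, the $L_p$-theory is due to Meyer and Wilke \cite{MeWi11,MeWi13}, and Boudjeriou and Winkler \cite{BoWi26} recently reduced the smallness condition to first-order Sobolev norms with exponents larger than $2n$.

To describe our results, put $\rho=u_t+ku_t^2+s|\nabla u|^2$. Then \eqref{BC} reads
\begin{equation}\label{rhoeq}
\rho_{tt}=(a+b)\Delta u_{tt}+c^2\Delta u_t-a\Delta^2(bu_t+c^2u),
\end{equation}
and the initial values of $\rho$ and $\rho_t$ are
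\begin{equation}\label{rho01}
\rho_0=u_1+ku_1^2+s|\nabla u_0|^2,\qquad \rho_1=(1+2ku_1)u_2+2s\nabla u_0\cdot\nabla u_1 .
\end{equation}
For $g=h=0$, we replace \eqref{oldsmall} by
\begin{equation}\label{newsmall}
\|u_0\|_\infty+s\|\nabla u_0\|_\infty+\|u_1\|_\infty+\|\rho_1\|_{-2},
\end{equation}
where $\|\cdot\|_{-2}$ is the $B^{-2}_{\infty,\infty}$-norm associated with the Laplacian. The last two terms are critical for the scaling $u_t(t,x)\mapsto u_t(\mu^2t,\mu x)$ of the principal part of \eqref{rhoeq}. Boundary data are included in \eqref{amplitude}. We extend the results of \cite{BrMe15} in four directions.

First, if \eqref{newsmall} is small, the Dirichlet problem has a global weak solution, which decays exponentially and depends analytically on the data (Theorem \ref{thm:weak}). No further regularity or compatibility is needed. For example, the data $u_0=u_2=0$, $u_1=\delta\zeta(x)\cos(\mu x_1)$ with a cut-off function $\zeta$ are admissible for a fixed $\delta>0$ and all frequencies $\mu$. Smallness of \eqref{oldsmall} requires $\delta\lesssim\mu^{-4+2/p}$.

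Second, this solution has optimal $L_p$-regularity under necessary and sufficient conditions on the data (Theorem \ref{thm:strong}). The norm \eqref{oldsmall} may be arbitrarily large, and every $p\in(1,\infty)\setminus\{3/2\}$ is allowed in every dimension.

Third, the conditions are sharp. For $g=h=0$, smallness of \eqref{newsmall} is necessary for a solution of small amplitude (Proposition \ref{prop:converse}). Without a restriction on $\rho_1$ there may be no global solution at all (Proposition \ref{prop:large}). The statement of \cite[Theorem 3.6]{BrMe15} itself holds if and only if $p>(n+2)/4$ (Theorem \ref{thm:range}).

Fourth, for the Neumann problem we determine which small data give a global solution of bounded amplitude (Theorems \ref{thm:obstruction} and \ref{thm:Neumann}). For $g=h=0$ the condition is $\int_\Om\rho_1\,dx=0$, and then $u_t$ converges exponentially to an explicit constant. Theorems 4.9 and 4.11 of \cite{BrMe15} assert global existence and decay to zero for small data of mean zero. These two statements are incorrect, see Remark \ref{rem:false}. The linear results of \cite{BrMe15}, which we use, are not affected.

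Our strategy is to take $q=ku_t^2+s|\nabla u|^2$ as the unknown. The linear map that sends $q$ to $(u_t,s\nabla u)$ has order zero. We show that it is bounded on an algebra of bounded functions that are H\"older continuous in time, with a weight at $t=0$. Solving quasilinear parabolic problems by a contraction in such scale-invariant spaces is an idea of Koch and Lamm \cite{KoLa12}; see also \cite{SeWi21} for cross-diffusion systems. We then propagate $L_p$-regularity along the iteration by a Moser-type product estimate \cite{Mos66}. This estimate is applied in the time variable alone, which is why the dimension plays no role.

Section \ref{sec:prelim} contains the function spaces, the linear estimates and the fixed point argument for both boundary conditions. Sections \ref{sec:Dirichlet} and \ref{sec:Neumann} treat the Dirichlet and the Neumann problem. Appendix \ref{app} proves a multiplier lemma used in the linear theory.

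\section{Preliminaries}\label{sec:prelim}

Let $B\in\{D,N\}$, and let $\lambda_B$ be the smallest positive eigenvalue of $-\Delta$ with boundary condition $\gamma_B=0$. Throughout the paper we fix
\[
\alpha\in(0,1),\qquad 0<\omega<\omega_0:=\min\{a\lambda_B,\ b\lambda_B/2,\ c^2/b\}.
\]
Constants may depend on $\Om,a,b,c,k,\alpha,\omega$, and on $p$ where it occurs. We write $\bar f=|\Om|^{-1}\int_\Om f\,dx$ and set $\Pi f=f$ for $B=D$ and $\Pi f=f-\bar f$ for $B=N$. Furthermore,
\[
\del u=(u_t,s\nabla u),\qquad Q(Z)=kZ_0^2+|Z'|^2\quad\text{for }Z=(Z_0,Z')\in\R^{1+n},
\]
so that \eqref{BC} is $Lu=Q(\del u)_{tt}$. Finally, $If(t)=\int_0^tf$, and $\hat f$ is the Laplace transform in time.

\subsection{Function spaces and embeddings}
As in \cite{BrMe15}, $\Exp^{-\omega}\mathbb Y$ is the space of all $f$ with $\Exp^{\omega t}f\in\mathbb Y$. For $p\in(1,\infty)$ let
\[
\E=\Exp^{-\omega}\big(W^3_p(\R_+;L_p(\Om))\cap W^1_p(\R_+;W^4_p(\Om))\big),\qquad \W=\Exp^{-\omega}W^2_p(\R_+;L_p(\Om)).
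\]
The mixed derivative and trace theorems \cite[Appendix B]{BrMe15} give $\E\hookrightarrow\Exp^{-\omega}W^2_p(\R_+;W^2_p(\Om))$ and
\begin{equation}\label{trace}
\|u(t)\|_{W^4_p}+\|u_t(t)\|_{W^{4-2/p}_p}+\|u_{tt}(t)\|_{W^{2-2/p}_p}\le C\Exp^{-\omega t}\|u\|_\E ,
\end{equation}
with continuity in $t$ in these norms. In particular, $\del\colon\E\to\W^{1+n}$ is bounded.

For a Banach space $Y$, let $\Hb(Y)$ consist of all $f\colon(0,\infty)\to Y$ for which, with $F=\Exp^{\omega t}f$,
\[
\|f\|_{\Hb(Y)}=\sup_{t>0}\|F(t)\|_Y+\sup_{t,\tau>0}\Big(\frac{\min\{t,1\}}{\tau}\Big)^\alpha\|F(t+\tau)-F(t)\|_Y<\infty .
\]
The Banach space $\Hb=\Hb(L_\infty(\Om))$ satisfies $\|f_1f_2\|_\Hb\le C\|f_1\|_\Hb\|f_2\|_\Hb$. We put
\[
\X=\{u\in\Hb:\del u\in\Hb^{1+n}\},\qquad \|u\|_\X=\|u\|_\Hb+\|\del u\|_\Hb .
\]

We use the Gagliardo--Nirenberg inequalities \cite{Nir59}
\begin{equation}\label{GN}
\|F'\|^2_{L_{2p}(\R_+)}\le C\|F\|_\infty\|F''\|_{L_p(\R_+)},\qquad
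\|\nabla\phi\|^2_{L_{2p}(\Om)}\le C\|\phi\|_\infty\|\phi\|_{W^2_p(\Om)}
\end{equation}
for $F\in W^2_p(\R_+)$ and $\phi\in W^2_p(\Om)\cap L_\infty(\Om)$.

Suppose that $p>(n+2)/4$. Then $W^{4-2/p}_p(\Om)\hookrightarrow L_\infty(\Om)$. Moreover, either $p>n/3$ and $W^3_p\hookrightarrow L_\infty$, or $p\le n/3$, in which case $n>6$ and $W^3_p\hookrightarrow L_n$. In both cases the inequalities of H\"older and Sobolev give
\begin{equation}\label{product}
\|\psi\|_{L_4}\le C\|\psi\|_{W^3_p},\qquad \|\psi\phi\|_{L_\sigma}\le C\|\psi\|_{W^3_p}\|\phi\|_{W^1_\sigma}\quad\text{for }\sigma\in\{2,p\}.
\end{equation}

\begin{lemma}\label{lem:tame}
Let $p\in(1,\infty)$.
\begin{enumerate}[label=\emph{(\roman*)},leftmargin=*]
\item If $f\in\W$ and $\Exp^{\omega t}f$ is bounded, then $\|f^2\|_\W\le C\|\Exp^{\omega t}f\|_\infty\|f\|_\W$ and $f_t(0)\in L_{2p-1}(\Om)$.
\item If $p>(n+2)/4$, then $\|Q(\del u)\|_\W\le C\|u\|_\E^2$ for all $u\in\E$.
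\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $F=\Exp^{\omega t}f$. Applying \eqref{GN} to $F(\cdot,x)$ and integrating over $x$, we get $\|F_t\|_{L_{2p}}^2\le C\|F\|_\infty\|F_{tt}\|_{L_p}$ on $\R_+\times\Om$. The estimate follows, since $(F^2)_{tt}=2FF_{tt}+2F_t^2$ and $\Exp^{\omega t}f^2=\Exp^{-\omega t}F^2$. Moreover,
\[
\int_\Om|F_t(0)|^{2p-1}dx\le(2p-1)\int_0^\infty\!\!\int_\Om|F_t|^{2p-2}|F_{tt}|\,dx\,dt\le(2p-1)\|F_t\|_{L_{2p}}^{2p-2}\|F_{tt}\|_{L_p},
\]
and $f_t(0)=F_t(0)-\omega F(0)$.

(ii) The term $u_t^2$ is covered by (i) and \eqref{trace}. The time derivatives of $|\nabla u|^2$ up to order two are combinations of $\nabla u\cdot\nabla\del_t^ju$ with $j\le2$ and of $|\nabla u_t|^2$. Their $L_p(\Om)$-norms are at most $C\|u\|_{W^4_p}\|\del_t^ju\|_{W^2_p}$ by \eqref{product}, and $C\|u_t\|_\infty\|u_t\|_{W^2_p}$ by \eqref{GN}. In each case the first factor is bounded by \eqref{trace} and the second belongs to $\Exp^{-\omega}L_p(\R_+)$.
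\end{proof}

\subsection{Strong and weak solutions}
Let $0<T\le\infty$. A \emph{strong solution} on $(0,T)$ belongs to $W^3_p(0,T';L_p(\Om))\cap W^1_p(0,T';W^4_p(\Om))$ for all finite $T'\le T$, satisfies \eqref{BC} almost everywhere, and satisfies \eqref{data} in the sense of traces. This is meaningful for every $p>1$, because $\del u(\cdot,x)$ lies in the algebra $W^2_p(0,T')$ for almost every $x$. Integrating \eqref{rhoeq} twice gives
\begin{equation}\label{weak}
\begin{split}
\rho-\rho_0-t\rho_1={}&(a+b)(\Delta u-\Delta u_0-t\Delta u_1)+c^2I(\Delta u-\Delta u_0)\\
&-ab\,I(\Delta^2u-\Delta^2u_0)-ac^2I^2\Delta^2u .
\end{split}
\end{equation}

To read this identity for rough data, let $\V=\{\varphi\in C^\infty(\overline\Om):\gamma_B\Delta^j\varphi=0\text{ for all }j\ge0\}$. The operator $A=-\Delta$ acts on $\V$, and by duality on $\V'\supset L_1(\Om)$. Elements of $\V'$ are determined by their coefficients with respect to the eigenfunctions of $A$. For $f\in\V'$ we define
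\[
\|f\|_{-2}=\sup_{\lambda\ge1}\lambda\|(\lambda+A)^{-2}f\|_\infty .
\]
Since $\lambda(\lambda+A)^{-1}$ is a contraction on $L_\infty(\Om)$, we have
\begin{equation}\label{minus2}
\|f\|_{-2}+\|Af\|_{-2}\le3\|f\|_\infty .
\end{equation}

Boundary data always satisfy $g\in C^1([0,\infty);L_1(\Gamma))$ and $h\in C([0,\infty);L_1(\Gamma))$. Put $[g]=0$ for $B=D$ and $[g]=|\Om|^{-1}\int_\Gamma g\,dS$ for $B=N$. Define $G(t)$ by
\[
\Delta G=[g],\qquad\gamma_BG=g,\qquad \Pi G=G,
\]
and define $H(t)$ from $h$ in the same way. The map $g\mapsto G$ is bounded from $L_1(\Gamma)$ to $L_1(\Om)$, by duality with $A^{-1}\Pi\colon L_\infty(\Om)\to C^1(\overline\Om)$. By Green's formula, a strong solution satisfies
\begin{equation}\label{Green}
\Delta u=-A(u-G)+[g],\qquad\Delta^2u=A^2(u-G)+AH+[h]\qquad\text{in }\V'.
\end{equation}
For rough functions we take \eqref{Green} as a definition. We define $\Delta u_0$ and $\Delta^2u_0$ likewise from $g(0)$ and $h(0)$, and $\Delta u_1$ from $g_t(0)$.

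A \emph{weak solution} on $(0,T)$ with data $d=(g,h,u_0,u_1,\rho_1)$ is a function $u$ such that $u$, $u_t$ and $Q(\del u)$ are integrable on $(0,T')\times\Om$ for finite $T'\le T$, that $u(0)=u_0$, and that \eqref{weak} holds in $\V'$ for almost every $t$. Here $\rho=u_t+Q(\del u)$, and $\rho_0$ is given by \eqref{rho01}. A strong solution is a weak solution whenever $\rho_0,\rho_1\in L_1(\Om)$. By \eqref{product}, this is automatic for $p>(n+2)/4$. We measure the data by
\begin{equation}\label{amplitude}
\|d\|_*=\|u_0\|_\infty+s\|\nabla u_0\|_\infty+\|u_1\|_\infty+\|\rho_1\|_{-2}+\|G\|_\X+\|H\|_\Hb .
\end{equation}
If the data are given as $d=(g,h,u_0,u_1,u_2)$, then $\rho_1$ is computed from \eqref{rho01}. For $B=D$, the maximum principle and the Schauder estimates bound the last two terms of \eqref{amplitude} by the norms of $g,g_t,h$ in $\Hb(L_\infty(\Gamma))$ and of $sg$ in $\Hb(C^{1+\alpha}(\Gamma))$.

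\subsection{Optimal regularity results for the linearized equation}
Let $j_D=0$ and $j_N=1$. We call $p\in(1,\infty)$ \emph{admissible} if $3/p\ne2-j_B$, that is, $p\ne3/2$ for $B=D$ and $p\neq3$ for $B=N$. Let $\Dp$ be the Banach space of all $d=(g,h,u_0,u_1,u_2)$ such that
\begin{gather*}
g\in\Exp^{-\omega}\big(W_p^{3-j_B/2-1/2p}(\R_+;L_p(\Gamma))\cap W^1_p(\R_+;W_p^{4-j_B-1/p}(\Gamma))\big),\\
h\in\Exp^{-\omega}\big(W_p^{2-j_B/2-1/2p}(\R_+;L_p(\Gamma))\cap W^1_p(\R_+;W_p^{2-j_B-1/p}(\Gamma))\big),\\
u_0\in W^4_p(\Om),\qquad u_1\in W_p^{4-2/p}(\Om),\qquad u_2\in W_p^{2-2/p}(\Om),\\
\gamma_B(u_0,u_1,\Delta u_0)=(g,g_t,h)|_{t=0},\qquad \gamma_B(u_2,\Delta u_1)=(g_{tt},h_t)|_{t=0}\ \text{ if }3/p<2-j_B .
\end{gather*}

\begin{proposition}[{\cite[Propositions 3.5 and 4.6]{BrMe15}}]\label{prop:Lp}
Let $p$ be admissible. The traces \eqref{data} of every $u\in\E$ belong to $\Dp$. Conversely, for $d\in\Dp$ and $f\in\Exp^{-\omega}L_p(\R_+\times\Om)$, the equation $Lu=f$ has a unique strong solution satisfying \eqref{data}, and
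\[
\|\Pi u\|_\E\le C\big(\|d\|_\Dp+\|f\|_{\Exp^{-\omega}L_p}\big).
\]
\end{proposition}

We need a counterpart in $L_\infty$. Write $\zz=1+|z|$ and
\begin{equation}\label{symbol}
\begin{split}
R(z)&=z^2+(a+b)zA+c^2A,\\
P(z)&=(z+aA)\big(z^2+(bz+c^2)A\big)=zR(z)+a(bz+c^2)A^2 .
\end{split}
\end{equation}

\begin{lemma}\label{lem:resolvent}
Let $\omega_1\in(\omega,\omega_0)$. There is $\vartheta\in(\pi/2,\pi)$ such that $P(z)^{-1}$ exists on $\Pi L_\infty(\Om)$ and is holomorphic near the closed sector $\Sigma=\{z:|\arg(z+\omega_1)|\le\vartheta\}$. For $z\in\Sigma$, the $L_\infty$ operator norms satisfy
\begin{equation}\label{resolvent}
\|A^jP(z)^{-1}\|\le C\zz^{j-3}\quad(j=0,1,2),\qquad\|\nabla A^jP(z)^{-1}\|\le C\zz^{j-5/2}\quad(j=0,1).
\end{equation}
\end{lemma}

\begin{proof}
The spectrum of $A$ in $\Pi L_\infty(\Om)$ consists of eigenvalues in $[\lambda_B,\infty)$, and its resolvent maps into $C^1(\overline\Om)$. By Stewart's estimate (\cite{Ste80}, see \cite[Section 3.1]{Lun95}), there is $\theta_0>\pi/2$ such that
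\begin{equation}\label{Stewart}
|\xi|\,\|(\xi+A)^{-1}\|+|\xi|^{1/2}\|\nabla(\xi+A)^{-1}\|\le C\qquad\text{for large $|\xi|$ with }|\arg\xi|\le\theta_0 .
\end{equation}
We have $P(z)=a(bz+c^2)(z/a+A)(\mu(z)+A)$, where $\mu(z)=z^2/(bz+c^2)=z/b+O(1)$ as $|z|\to\infty$. So \eqref{Stewart} gives \eqref{resolvent} for large $|z|$ in a fixed sector of half-angle greater than $\pi/2$.

Now let $\lambda\ge\lambda_B$. A nonreal root of $z^2+(bz+c^2)\lambda$ has real part $-b\lambda/2$, and a real root satisfies $bz+c^2=-z^2/\lambda<0$. Hence all factors of $P(z)$ are invertible for $\re z>-\omega_0$. If $\vartheta$ is close to $\pi/2$, the remaining compact part of $\Sigma$ lies in this half-plane.
\end{proof}

\begin{proposition}\label{prop:Linfty}
Let $\|d\|_*<\infty$, and let $\rho_0\in L_\infty(\Om)$ and $q\in\Hb$ be arbitrary. There is $U=\Pi U\in\X$ with $U(0)=\Pi u_0$ such that the $\Pi$-projection of \eqref{weak} holds for $u=U$ and $\rho=U_t+q$. It depends linearly on $(d,\rho_0,q)$, and
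\[
\|U\|_\X\le C\big(\|d\|_*+\|\rho_0\|_\infty+\|q\|_\Hb\big).
\]
On each finite interval $(0,T)$ it is the only such function in $W^1_1(0,T;L_1(\Om))$.
\end{proposition}

\begin{proof}
Each eigenfunction coefficient of the difference of two solutions satisfies a homogeneous linear Volterra equation. This proves uniqueness.

For existence, put $w=U-G$, $w_0=\Pi u_0-G(0)$, $y=w-w_0$ and
\[
\eta=\Pi\rho_1+(a+b)A(u_1-G_t(0))+abAH(0).
\]
By \eqref{minus2}, we have $\|w_0\|_\infty+s\|\nabla w_0\|_\infty+\|\eta\|_{-2}\le C\|d\|_*$. In view of \eqref{Green}, the equation is
\[
y_t+G_t+\Pi q+(a+b)Ay+(c^2A+abA^2)Iy+ac^2A^2I^2w+aA(bI+c^2I^2)H=\Pi\rho_0+t\eta
\]
with $y(0)=0$. Its Laplace transform, multiplied by $z^2$, is
\begin{equation}\label{Laplace}
P(z)\hat y+\frac{ac^2}{z}A^2w_0=\Xi(z):=z\Pi\rho_0+\eta-z^2\big(\widehat{G_t}+\Pi\hat q\big)-a(bz+c^2)A\hat H .
\end{equation}
Using \eqref{symbol}, we can solve this in the form
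\begin{equation}\label{formula}
\hat w=P^{-1}\Xi+\frac{b+c^2RP^{-1}}{bz+c^2}\,w_0,\qquad
\widehat{w_t}=z\hat w-w_0=zP^{-1}\Xi-ac^2A^2P^{-1}w_0 .
\end{equation}
By injectivity of the Laplace transform, it suffices to show that the expressions which \eqref{formula} gives for $\hat w$, $\widehat{w_t}$ and $s\nabla\hat w$ are transforms of functions in $\Hb$ with the asserted bound.

By \eqref{resolvent}, the operators acting on $\widehat{G_t}$, $\Pi\hat q$ and $\hat H$ in these three expressions are bounded on $\Sigma$, so Lemma \ref{lem:multiplier}(ii) applies. Also $\|RP^{-1}\|\le C\zz^{-1}$ and $\|\nabla RP^{-1}\|\le C\zz^{-1/2}$. Hence the terms containing $\rho_0$ or $w_0$ are bounded by $C\zz^{-1}(\|\rho_0\|_\infty+\|d\|_*)$, and Lemma \ref{lem:multiplier}(i) applies. It applies to the terms containing $\eta$ as well, once we have shown that
\begin{equation}\label{eta}
\|P(z)^{-1}\eta\|_\infty\le C\zz^{-2}\|\eta\|_{-2},\qquad\|\nabla P(z)^{-1}\eta\|_\infty\le C\zz^{-3/2}\|\eta\|_{-2}.
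\end{equation}

For $\lambda\ge1$ let $\phi_\lambda=(\lambda+A)^{-2}\eta$, so that $\|\phi_\lambda\|_\infty\le\lambda^{-1}\|\eta\|_{-2}$. The identity $\phi_\lambda=2\int_\lambda^\infty(\xi+A)^{-1}\phi_\xi\,d\xi$ and \eqref{Stewart} give $\|\nabla\phi_\lambda\|_\infty\le C\lambda^{-1/2}\|\eta\|_{-2}$. By \eqref{symbol},
\[
P^{-1}\eta=(\lambda^2+2\lambda A)P^{-1}\phi_\lambda+\frac{\phi_\lambda-zRP^{-1}\phi_\lambda}{a(bz+c^2)} .
\]
The choice $\lambda=1$ shows that $P^{-1}\eta$ is holomorphic with values in $C^1(\overline\Om)$. The choice $\lambda=\zz$ gives \eqref{eta}.
\end{proof}

\subsection{Uniqueness}
For $Z=(Z_0,Z')\colon\Om\to\R^{1+n}$ put
\[
|Z|_{\mathsf m}=\|Z_0\|_\infty+\sup\big\{\|\phi Z'\|_{L_2}:\|\phi\|_{W^1_2}\le1\big\}.
\]
Then $|Z|_{\mathsf m}\le2\|Z\|_\infty$. For $p>(n+2)/4$, \eqref{product} also gives
\begin{equation}\label{mnorm}
|Z|_{\mathsf m}+\|Z\|_{L_4}\le C\big(\|Z_0\|_{W^{4-2/p}_p}+\|Z'\|_{W^3_p}\big).
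\end{equation}

\begin{lemma}\label{lem:unique}
There is $\eps_0>0$ with the following properties.
\begin{enumerate}[label=\emph{(\roman*)},leftmargin=*]
\item Let $u,u'$ be weak solutions on a finite interval $(0,T)$ with the same data. Suppose that $\del u,\del u'\in L_4((0,T)\times\Om)$ and $|\del u(t)|_{\mathsf m},|\del u'(t)|_{\mathsf m}\le2\eps_0$ for almost all $t$. Then $u=u'$.
\item If $p>(n+2)/4$, a strong solution $u$ with $\sup_t|\del u(t)|_{\mathsf m}\le\eps_0$ is the only strong solution with its data.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The difference $y=u-u'$ satisfies \eqref{weak} with zero data and $\rho=y_t+q$, where $q=Q(\del u)-Q(\del u')\in L_2((0,T)\times\Om)$. Extend $q$ by zero for $t>T$. Consider an eigenfunction with eigenvalue $\lambda>0$, let $y_\lambda,q_\lambda$ be the corresponding coefficients, and let $P_\lambda$ be $P$ with $A$ replaced by $\lambda$. On $(0,T)$, $y_\lambda$ agrees with the function whose Laplace transform is $-z^2\hat q_\lambda/P_\lambda$. Applying \eqref{resolvent} to the eigenfunction shows that $(|z|^3+\lambda|z|^2)/|P_\lambda(z)|\le C$ for $\re z\ge0$, uniformly in $\lambda$. For $B=N$ we also have $\bar y_t=-\bar q$. Plancherel's theorem and elliptic regularity now give
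\[
\|y_t\|_{L_2(0,T;L_2)}+\|\nabla y\|_{L_2(0,T;W^1_2)}\le C\|q\|_{L_2(0,T;L_2)},
\]
with $C$ independent of $T$. Since $q=k(u+u')_ty_t+s\nabla(u+u')\cdot\nabla y$, the right-hand side is at most $C\eps_0$ times the left-hand side. Hence $y=0$ if $\eps_0$ is small.

(ii) Let $u'$ be another strong solution, and let $t_0\ge0$ be the largest time up to which it agrees with $u$. By \eqref{mnorm}, $\del u'$ is continuous in $L_4(\Om)$ and with respect to $|\cdot|_{\mathsf m}$. If $t_0$ were not the end of the common interval of existence, then (i) would apply for some $T>t_0$.
\end{proof}

\subsection{A fixed point lemma}
For $v\in\R$ put $Q_v(Z)=2kvZ_0+Q(Z)$. In the Dirichlet case only $v=0$ is needed.

\begin{lemma}\label{lem:fixed}
Let $S\colon\Hb\to\Hb^{1+n}$ be bounded and linear. For $v\in\R$ and $Z\in\Hb^{1+n}$ put $\delta=|v|+\|Z\|_\Hb$ and $\Phi(q)=Q_v(Z+Sq)$.
\begin{enumerate}[label=\emph{(\roman*)},leftmargin=*]
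\item There is $\delta_0>0$ such that for $\delta<\delta_0$ the map $\Phi$ has exactly one fixed point with $\|q\|_\Hb\le\delta_0$. It satisfies $\|q\|_\Hb\le\delta$ and depends analytically on $(v,Z)$.
\item For $p\in(1,\infty)$ and $K>0$ there is $\delta_1\in(0,\delta_0)$ with the following property. Let $M\ge0$, $q_0\in L_\infty(\Om)$ and $q_1\in L_{2p-1}(\Om)$, with $\delta+\|q_0\|_\infty<\delta_1$. Put
\[
\M=\{q\in\Hb\cap\W:q(0)=q_0,\ q_t(0)=q_1\}.
\]
Suppose that $\Phi(\M)\subset\M$ and $\|Z+Sq\|_\W\le K(M+\|q\|_\W)$ for all $q\in\M$. Then the fixed point belongs to $\M$ and satisfies $\|q\|_\W\le M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\delta\le\varrho$ and $\|q\|_\Hb\le\varrho$, then $\|\Phi(q)\|_\Hb\le C\varrho^2$ and $\|\Phi'(q)\|\le C\varrho$. Choose $\delta_0$ with $C\delta_0\le1/2$. Then $\Phi$ is a contraction of each ball $\{\|q\|_\Hb\le\varrho\}$ with $\delta\le\varrho\le\delta_0$. Since $\Phi$ is a continuous polynomial in $(q,v,Z)$, analyticity follows from the implicit function theorem \cite[Section 15]{Dei85}.

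(ii) We first need an element of $\M$ that is small in $\Hb$, although $q_1$ may be large and unbounded. Fix $\zeta,\theta\in C_c^\infty(\R)$ with $\zeta(\sigma)=1$ and $\theta(\sigma)=\sigma$ near $\sigma=0$, and put
\[
q^{(0)}(t,x)=\zeta(t)\Big(q_0(x)+\delta_1\theta\big(tq_1(x)/\delta_1\big)\Big).
\]
Then $|q^{(0)}|+|t\del_tq^{(0)}|\le C\delta_1$. Hence $\|q^{(0)}\|_\Hb\le\varrho:=C_1\delta_1$ with a constant $C_1\geq1$ independent of $q_0$ and $q_1$. Furthermore, $q_1\in L_p(\Om)$ and
\[
\int_\Om\int_0^\infty\big|\delta_1^{-1}q_1^2\,\theta''(tq_1/\delta_1)\big|^p\,dt\,dx\le C\delta_1^{1-p}\int_\Om|q_1|^{2p-1}dx<\infty .
\]
Thus $q^{(0)}\in\M$.

Take $\delta_1$ so small that $\varrho\le\delta_0$. The iterates $q^{(j+1)}=\Phi(q^{(j)})$ stay in $\M$ and in the ball of radius $\varrho$, and they converge in $\Hb$ to the fixed point. By Lemma \ref{lem:tame}(i),
\[
\|q^{(j+1)}\|_\W\le C\varrho\,\|Z+Sq^{(j)}\|_\W\le\tfrac12\big(M+\|q^{(j)}\|_\W\big),
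\]
provided that $C\varrho K\le1/2$. Therefore $\limsup_j\|q^{(j)}\|_\W\le M$. Since $\W$ is reflexive, a subsequence converges weakly in $\W$ to the fixed point. Weak convergence preserves the bound and the two initial values.
\end{proof}

\section{The Dirichlet boundary value problem}\label{sec:Dirichlet}

In this section $B=D$, so $\Pi$ is the identity. We first construct global solutions and determine their regularity. Then we examine the sharpness of the hypotheses.

\subsection{Global well-posedness and exponential stability}

\begin{theorem}[Global well-posedness for small amplitude]\label{thm:weak}
There are $\eps,C>0$ such that for all data $d=(g,h,u_0,u_1,\rho_1)$ with $\|d\|_*<\eps$ the Dirichlet problem has a global weak solution $u\in\X$ with $\|u\|_\X\le C\|d\|_*$. In particular,
\[
\|u(t)\|_\infty+\|u_t(t)\|_\infty+s\|\nabla u(t)\|_\infty\le C\Exp^{-\omega t}\|d\|_*,\qquad t>0 .
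\]
It is the only weak solution with $\|\del u\|_\infty\le\eps_0$, and $d\mapsto u$ is analytic with respect to $\|\cdot\|_*$ and $\|\cdot\|_\X$.
\end{theorem}

\begin{proof}
Define $\rho_0$ by \eqref{rho01}. Write the solution from Proposition \ref{prop:Linfty} as $u_\star+\mathcal Sq$, where $u_\star$ corresponds to $q=0$. The operator $\mathcal S\colon\Hb\to\X$ is bounded, linear and independent of $d$. The function $u_\star\in\X$ is a continuous polynomial in $d$, and $\|u_\star\|_\X\le C\|d\|_*$ for $\|d\|_*\le1$.

The function $u=u_\star+\mathcal Sq$ is a weak solution if $q=Q(\del u)$. Lemma \ref{lem:fixed}(i) with $v=0$, $Z=\del u_\star$ and $S=\del\mathcal S$ gives such a $q$, the estimate and the analytic dependence. We decrease $\eps$ so that $\|\del u\|_\infty\le\eps_0/2$. Uniqueness then follows from Lemma \ref{lem:unique}(i).
\end{proof}

\begin{theorem}[Optimal regularity]\label{thm:strong}
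Let $p\in(1,\infty)\setminus\{3/2\}$. There is $\eps_p\in(0,\eps]$ with the following property. Let $d=(g,h,u_0,u_1,u_2)$ satisfy $u_2,s\nabla u_1\in L_1(\Om)$ and $\|d\|_*<\eps_p$. Then the solution from Theorem \ref{thm:weak} is a strong solution and belongs to $\E$ if and only if
\begin{equation}\label{iff}
d\in\Dp\qquad\text{and}\qquad u_2\in L_{2p-1}(\Om).
\end{equation}
In this case $\|u\|_\E\le C\|d\|_\Dp$, and hence
\[
\|u(t)\|_{W^4_p}+\|u_t(t)\|_{W^{4-2/p}_p}+\|u_{tt}(t)\|_{W^{2-2/p}_p}\le C\Exp^{-\omega t}\|d\|_\Dp,\qquad t\ge0 .
\]
For $p\ge(n+2)/4$, the second condition in \eqref{iff} follows from the first. For $p>(n+2)/4$, there is no other strong solution.
\end{theorem}

Neither $\eps_p$ nor $C$ depends on the size of $d$ in $\Dp$.

\begin{proof}
Necessity follows from Proposition \ref{prop:Lp} and from Lemma \ref{lem:tame}(i) applied to $f=u_t$.

For sufficiency we check the hypotheses of Lemma \ref{lem:fixed}(ii) with $M=\|d\|_\Dp$ and
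\[
q_0=\rho_0-u_1=ku_1^2+s|\nabla u_0|^2,\qquad q_1=\rho_1-u_2=2ku_1u_2+2s\nabla u_0\cdot\nabla u_1 .
\]
Clearly $\|q_0\|_\infty\le C\|d\|_*^2$. Since $u_1\in W^2_p\cap L_\infty$, \eqref{GN} gives $\nabla u_1\in L_{2p}$. Together with \eqref{iff}, this shows that $q_1\in L_{2p-1}(\Om)$.

Let $q\in\M$, and let $u^q$ be the strong solution of $Lu^q=q_{tt}$ with data $d$ from Proposition \ref{prop:Lp}. The function $\rho=u^q_t+q$ satisfies \eqref{rhoeq} with $\rho(0)=\rho_0$ and $\rho_t(0)=\rho_1$, so \eqref{weak} holds. The uniqueness in Proposition \ref{prop:Linfty} gives $u^q=u_\star+\mathcal Sq$. Consequently,
\[
\|Z+Sq\|_\W=\|\del u^q\|_\W\le C\|u^q\|_\E\le K\big(\|d\|_\Dp+\|q\|_\W\big),
\]
with $K$ independent of $d$. By Lemma \ref{lem:tame}(i), $\Phi(q)=Q(\del u^q)$ lies in $\Hb\cap\W$. The chain rule in $t$, applied for almost every $x$, shows that its initial values are $q_0$ and $q_1$. Thus $\Phi(\M)\subset\M$.

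For small $\eps_p$, the fixed point therefore lies in $\M$ and satisfies $\|q\|_\W\le\|d\|_\Dp$. Hence $u=u^q$ is a strong solution with $\|u\|_\E\le C\|d\|_\Dp$, and the decay follows from \eqref{trace}.

Finally, $W_p^{2-2/p}(\Om)\hookrightarrow L_{2p-1}(\Om)$ if $2-(n+2)/p\ge-n/(2p-1)$, which is equivalent to $p\ge(n+2)/4$. The last assertion is Lemma \ref{lem:unique}(ii).
\end{proof}

\subsection{Sharpness of the smallness condition}
For homogeneous boundary values, the estimate of Theorem \ref{thm:weak} can be reversed. Thus $\|d\|_*$ is equivalent to the amplitude of the solution in Theorem \ref{thm:strong}, and no weaker norm of the data controls that amplitude. We do not claim that the H\"older conditions on $g$ and $h$ are necessary.

\begin{proposition}\label{prop:converse}
Let $g=h=0$, and let $u$ be a global strong solution with $M=\|u\|_\infty+\|\del u\|_\infty<\infty$. Then $\|d\|_*\le C(M+M^2)$.
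\end{proposition}

\begin{proof}
The traces $u_0$, $u_1$ and $s\nabla u_0$ are bounded by $M$. Hence $u$ is a weak solution, and \eqref{Laplace} holds with $q=Q(\del u)$, $y=u-u_0$ and $\eta=\rho_1+(a+b)Au_1$. For real $z=\lambda\ge1$ it reads
\[
\eta=P(\lambda)\hat y+ac^2\lambda^{-1}A^2u_0-\lambda\rho_0+\lambda^2\hat q .
\]
We have $\|\hat y\|_\infty\le M\lambda^{-2}$, $\|\hat q\|_\infty\le CM^2\lambda^{-1}$ and $\|(\lambda+A)^{-2}P(\lambda)\|\le C\lambda$. Applying $\lambda(\lambda+A)^{-2}$ gives $\|\eta\|_{-2}\le C(M+M^2)$. By \eqref{minus2}, the same bound holds for $\rho_1$.
\end{proof}

The equation degenerates where $1+2ku_t=0$, and one might hope that all nondegenerate data give global solutions. This is false, even for weak solutions and $u_0=u_1=0$. The proof uses the test function method of \cite{MiPo01}.

\begin{proposition}\label{prop:large}
Let $\psi=\psi_1^8$, where $\psi_1\in C_c^\infty(B_1(0))$ is nonzero and $0\le\psi_1\le1$. There is $M>0$ with the following property. If $B_\ell(x_0)\subset\Om$, $\ell\le1$ and $\varphi=\psi((\cdot-x_0)/\ell)$, then there is no weak solution on $(0,\ell^2)$ for the data
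\[
g=h=0,\qquad u_0=u_1=0,\qquad u_2=\rho_1=-M\ell^{-2}\varphi .
\]
\end{proposition}

\begin{proof}
Suppose that $u$ is a weak solution, and put $Y^2=\ell^{-n-2}\int_0^{\ell^2}\!\int_\Om u_t^2\varphi\,dx\,dt$. Testing \eqref{weak} with $\varphi$ and using $u=Iu_t$ gives
\[
\int_\Om\rho\varphi\,dx=t\int_\Om\rho_1\varphi\,dx+\int_\Om\big((a+b)I+c^2I^2\big)u_t\,\Delta\varphi\,dx-a\int_\Om\big(bI^2+c^2I^3\big)u_t\,\Delta^2\varphi\,dx .
\]
We have $\rho\ge u_t+ku_t^2$ and $|\Delta^j\varphi|\le C\ell^{-2j}\varphi^{1/2}$ for $j\le2$. The operator $I$ has norm at most $\ell^2$ on $L_1(0,\ell^2)$. Integration over $(0,\ell^2)$ and the Cauchy--Schwarz inequality therefore give
\[
kY^2-CY\le-\frac M2\int_{\R^n}\psi^2dx,
\]
with $C$ independent of $\ell$ and $M$. The left-hand side is at least $-C^2/(4k)$, which is a contradiction for large $M$.
\end{proof}

\subsection{The range of $p$ for data of small norm}
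We return to the smallness condition of \cite[Theorem 3.6]{BrMe15}. The negative part below rests on the identity
\begin{equation}\label{lower}
\rho+\frac1{4k}=k\Big(u_t+\frac1{2k}\Big)^2+s|\nabla u|^2\ge0 .
\end{equation}

\begin{theorem}[The optimal range of $p$]\label{thm:range}
Let $p\in(1,\infty)\setminus\{3/2\}$.
\begin{enumerate}[label=\emph{(\roman*)},leftmargin=*]
\item If $p>(n+2)/4$, then for all sufficiently small $d\in\Dp$ the Dirichlet problem has a unique global strong solution. It belongs to $\E$ and depends analytically on $d\in\Dp$.
\item If $p\le(n+2)/4$, there are arbitrarily small $d\in\Dp$, with $g=h=0$, $u_0=0$ and $u_1,u_2\in C_c^\infty(\Om)$, for which no strong solution exists on any interval $(0,T)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For $(d,q)\in\Dp\times\W$, let $u(d,q)\in\E$ solve $Lu=q_{tt}$ with data $d$. This map is bounded and linear by Proposition \ref{prop:Lp}. By Lemma \ref{lem:tame}(ii), $(d,q)\mapsto q-Q(\del u(d,q))$ is a continuous polynomial with values in $\W$. Its derivative with respect to $q$ at the origin is the identity. The analytic implicit function theorem gives the solution. Uniqueness follows from \eqref{trace}, \eqref{mnorm} and Lemma \ref{lem:unique}(ii).

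(ii) We may assume that $\Om$ contains a closed ball centred at $0$. Let $\psi$ be a smooth function supported in this ball, with $0\le\psi\le1$ and $\psi=1$ near $0$. For $m\in\mathbb N$ put
\[
\psi_j(x)=\psi(2^jx),\qquad u_1=-\frac1{2km}\sum_{j=1}^m\psi_j,\qquad u_2=-\frac1m|x|^2\psi .
\]
We have $\|\psi_j\|_{L_p}+2^{-4j}\|\psi_j\|_{W^4_p}\le C2^{-jn/p}$ and $W_p^{4-2/p}=(L_p,W^4_p)_{1-1/2p,p}$. Since $4-2/p\le n/p$, the $J$-method of real interpolation \cite[Chapter 3]{BeLo76} gives
\[
\|u_1\|_{W_p^{4-2/p}}\le\frac Cm\Big(\sum_{j=1}^m2^{jp(4-2/p-n/p)}\Big)^{1/p}\le Cm^{1/p-1}.
\]
Hence $\|d\|_\Dp\to0$ as $m\to\infty$.

Suppose that $u$ is a strong solution on $(0,T)$. Choose a nonzero $\varphi\in C_c^\infty(\Om)$, $\varphi\ge0$, supported in a neighbourhood of $0$ where $u_1=-1/(2k)$ and $u_2=-|x|^2/m$. In that neighbourhood, $\rho_0=-1/(4k)$ and $\rho_1=0$. Since $u$ is twice continuously differentiable in time with values in $L_p(\Om)$, \eqref{weak} shows that
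\[
\chi(t)=\int_\Om\Big(\rho(t)+\frac1{4k}\Big)\varphi\,dx
\]
is of class $C^2$, with $\chi(0)=\chi'(0)=0$ and
\[
\chi''(0)=(a+b)\int_\Om\varphi\,\Delta u_2\,dx=-\frac{2n(a+b)}m\int_\Om\varphi\,dx<0 .
\]
So $\chi(t)<0$ for small $t>0$, contrary to \eqref{lower}.
\end{proof}

\begin{remark}
The nonexistence argument in (ii) works for all $n$ and $p$. For these data, $\|\rho_1\|_\infty$ and $\|u_1\|_{L_\sigma}$ tend to zero for every $\sigma<\infty$. Hence $\|u_1\|_\infty$ cannot be replaced by $\|u_1\|_{L_\sigma}$ in the smallness condition of Theorem \ref{thm:strong}.
\end{remark}

\section{The Neumann boundary value problem}\label{sec:Neumann}

Now $B=N$. The mean-free part of the equation is covered by Section \ref{sec:prelim}. The mean value of $\rho$ can be computed from the data, and it decides the long-time behaviour.

\subsection{The mean value}
We assume that $\|d\|_*<\infty$, or that $d\in\Dp$ for some $p>(n+2)/4$. Define
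\[
r(t)=(a+b)[g](t)-\int_t^\infty\Big(c^2[g](\sigma)-ab[h](\sigma)+ac^2(\sigma-t)[h](\sigma)\Big)\,d\sigma .
\]
If $\psi\in C_c^\infty(\Om)$ has integral $1$, then $[g]=\int_\Om G\Delta\psi\,dx$ and $[h]=\int_\Om H\Delta\psi\,dx$. If $d\in\Dp$ for any admissible $p$, then $[g]\in\Exp^{-\omega}W^2_p(\R_+)$ and $[h]\in\Exp^{-\omega}W^1_p(\R_+)$. Therefore
\begin{equation}\label{rbound}
\|r\|_\Hb\le C\|d\|_*,\qquad\|r\|_\W\le C\|d\|_\Dp .
\end{equation}
We put $\rho_\infty=\bar\rho_0-r(0)$ and $\beta=\bar\rho_1-r'(0)$. Explicitly,
\begin{equation}\label{beta}
\beta=\bar\rho_1-(a+b)[g_t](0)-c^2[g](0)+ab[h](0)-ac^2\int_0^\infty[h]\,dt .
\end{equation}
By \eqref{Green}, the mean value of the right-hand side of \eqref{weak} is $r(t)-r(0)-tr'(0)$. So \eqref{weak} is equivalent to its $\Pi$-projection together with
\begin{equation}\label{mean}
\bar\rho(t)=\beta t+\rho_\infty+r(t).
\end{equation}

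\begin{theorem}[An obstruction to global existence]\label{thm:obstruction}
The following statements hold for data of any size.
\begin{enumerate}[label=\emph{(\roman*)},leftmargin=*]
\item If $\beta<0$, there is no global weak solution. If moreover $g=h=0$, a weak solution on $(0,T)$ can exist only for $T\le(1+4k\bar\rho_0)/(4k|\beta|)$.
\item If $\beta>0$, there is $c_0>0$ such that every global weak solution satisfies $\|\del u(t)\|_{L_2}^2\ge c_0t$ for almost all large $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{lower} and the definition of $\rho$, we have $-1/(4k)\le\bar\rho(t)\le C(1+\|\del u(t)\|_{L_2}^2)$. Compare this with \eqref{mean}, where $r(t)\to0$ as $t\to\infty$, and $r=0$ if $g=h=0$.
\end{proof}

\begin{remark}\label{rem:false}
Let $\varphi$ be a nonconstant Neumann eigenfunction and $\delta>0$. The data
\[
g=h=0,\qquad u_0=0,\qquad u_1=\delta\varphi,\qquad u_2=-\delta\varphi
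\]
are smooth, compatible, of mean zero, and as small as we wish. Yet $\beta=-2k\delta^2\,\overline{\varphi^2}<0$, so there is no global solution. This contradicts \cite[Theorems 4.9 and 4.11]{BrMe15}. The argument in \cite[Remark 4.10]{BrMe15} requires that the nonlinearity map functions of mean zero to functions of mean zero, which is not the case.
\end{remark}

\subsection{Global well-posedness and convergence}
For small data, $\beta\neq0$ is the only obstruction. Let
\[
v=\frac{\sqrt{1+4k\rho_\infty}-1}{2k}
\]
be the small root of $v+kv^2=\rho_\infty$. We look for solutions of the form
\begin{equation}\label{ansatz}
u(t,x)=u_\infty+vt+\tilde u(t,x),\qquad u_\infty\in\R .
\end{equation}

\begin{theorem}[Global well-posedness with Neumann conditions]\label{thm:Neumann}
Consider data with $\beta=0$.
\begin{enumerate}[label=\emph{(\roman*)},leftmargin=*]
\item There is $\eps>0$ such that for $\|d\|_*<\eps$ the Neumann problem has a global weak solution \eqref{ansatz} with
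\[
|u_\infty|+|v|+\|\tilde u\|_\X\le C\|d\|_* .
\]
It is the only weak solution with $\|\del u\|_\infty\le\eps_0$, and $(u_\infty,v,\tilde u)$ depends analytically on $(g,h,u_0,u_1,\rho_1)$.
\item For $p\in(1,\infty)\setminus\{3\}$ there is $\eps_p\in(0,\eps]$ such that the following holds whenever $u_2,s\nabla u_1\in L_1(\Om)$ and $\|d\|_*<\eps_p$. The solution in \emph{(i)} is strong with $\tilde u\in\E$ if and only if \eqref{iff} holds, and then $\|\tilde u\|_\E\le C\|d\|_\Dp$. For $p>(n+2)/4$, there is no other strong solution.
\item If $p>(n+2)/4$, $p\ne3$, and $\|d\|_\Dp$ is small, there is a unique global strong solution. It has the form \eqref{ansatz}, and $d\mapsto(u_\infty,v,\tilde u)\in\R^2\times\E$ is the restriction of an analytic map on a ball in $\Dp$.
\end{enumerate}
Under either smallness condition, a global solution with $\del u\in L_\infty(\R_+;L_2(\Om))$ therefore exists if and only if $\beta=0$.
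\end{theorem}

\begin{proof}
(i) Note that $v$ is analytic in $d$ and $|v|\le C\|d\|_*$. For $q\in\Hb$, let $U$ be given by Proposition \ref{prop:Linfty}, with $\rho_0$ from \eqref{rho01}. Define $u$ by \eqref{ansatz}, where
\begin{equation}\label{tildeu}
\tilde u(t)=U(t)-\int_t^\infty(r-\bar q)\,d\sigma,\qquad u_\infty=\bar u_0+\int_0^\infty(r-\bar q)\,d\sigma .
\end{equation}
Then $u(0)=u_0$. The function $\rho=u_t+kv^2+q$ satisfies $\Pi\rho=U_t+\Pi q$ and $\bar\rho=\rho_\infty+r$. Since $\beta=0$, \eqref{weak} holds for this $\rho$. Moreover, $Q(\del u)=kv^2+Q_v(\del\tilde u)$. Hence $u$ is a weak solution if
\begin{equation}\label{fixedN}
q=Q_v(\del\tilde u).
\end{equation}
By Proposition \ref{prop:Linfty} and \eqref{rbound}, we have $\del\tilde u=Z+Sq$, where $\|Z\|_\Hb\le C\|d\|_*$ and $S$ is bounded and independent of $d$. The assertions follow from Lemmas \ref{lem:fixed}(i) and \ref{lem:unique}(i), after decreasing $\eps$ so that $\|\del u\|_\infty\le\eps_0/2$.

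(ii) Necessity follows from Proposition \ref{prop:Lp} and from Lemma \ref{lem:tame}(i) applied to $\tilde u_t$. For sufficiency, take $q_0=\rho_0-u_1-kv^2$ and $q_1=\rho_1-u_2$. As in the proof of Theorem \ref{thm:strong}, $\|q_0\|_\infty\le C\|d\|_*^2$ and $q_1\in L_{2p-1}(\Om)$.

For $q\in\M$, the strong solution of $Lu=q_{tt}$ with data $d$ satisfies \eqref{weak} with $\rho=u_t+kv^2+q$. By Proposition \ref{prop:Linfty} and \eqref{mean}, it is the function defined by \eqref{ansatz} and \eqref{tildeu}. Proposition \ref{prop:Lp} and \eqref{rbound} give
\[
\|\tilde u\|_\E\le C\big(\|d\|_\Dp+\|q\|_\W\big).
\]
Lemma \ref{lem:tame}(i) and the chain rule show that $Q_v(\del\tilde u)\in\M$. Now apply Lemmas \ref{lem:fixed}(ii) and \ref{lem:unique}(ii).

(iii) For $(d,q)\in\Dp\times\W$, without any condition on $\beta$, let $u^q$ be the strong solution of $Lu^q=q_{tt}$ with data $d$. Define $\tilde u$ and $u_\infty$ by \eqref{tildeu} with $U=\Pi u^q$. Then $(d,q)\mapsto(u_\infty,\tilde u)\in\R\times\E$ is bounded and linear, and $v$ is analytic near $d=0$. By Lemma \ref{lem:tame}(ii) and the implicit function theorem, \eqref{fixedN} has a solution $q\in\W$ that is analytic in $d$ and satisfies $\|q\|_\W\le C\|d\|_\Dp$.

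Let $u$ be given by \eqref{ansatz}. Both $\bar u_{ttt}$ and $\bar u^q_{ttt}$ equal $r''-\bar q_{tt}$, and $u(0)=u_0$. Thus $u=u^q+\mu_1t+\mu_2t^2/2$ with constants $\mu_j=O(\|d\|_\Dp)$. In particular, $u$ satisfies the boundary conditions and $Lu=q_{tt}=Q(\del u)_{tt}$.

The function $\rho=u_t+Q(\del u)$ has mean $\rho_\infty+r$. If $\beta=0$, then $\bar\rho(0)=\bar\rho_0$ and $\bar\rho_t(0)=\bar\rho_1$. The first equality says that $\mu_1(1+2k\bar u_1+k\mu_1)=0$, so $\mu_1=0$. The second then says that $\mu_2(1+2k\bar u_1)=0$, so $\mu_2=0$. Hence $u$ has the prescribed initial values. Uniqueness follows from \eqref{mnorm} and Lemma \ref{lem:unique}(ii).

The last statement follows by combining (i) and (iii) with Theorem \ref{thm:obstruction}.
\end{proof}

\begin{remark}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The range of $p$ in (iii) is optimal. The proof of Theorem \ref{thm:range}(ii) is local in space. One can arrange $\beta=0$ there by adding to $u_2$ a multiple, of size $O(1/m)$, of a fixed test function supported outside the ball.
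\item Let $g=h=0$, $\bar u_1=0$ and $\beta=0$. Then $v>0$ unless $u_1=0$ and $s\nabla u_0=0$. So even for data of mean zero, the pressure in general tends to a nonzero constant.
\item For $\beta>0$ there are global solutions, namely the spatially constant ones with $u_t+ku_t^2=\beta t$. We do not know whether all small data with $\beta>0$ give global solutions. By Theorem \ref{thm:obstruction}, such solutions would have unbounded amplitude.
\end{enumerate}
\end{remark}

\appendix
\section{Laplace multipliers on weighted H\"older spaces}\label{app}

The following lemma adapts the classical proof of maximal H\"older regularity for analytic semigroups, see \cite[Section 4.3]{Lun95}, to general symbols. Let $\Sigma$ be the sector from Lemma \ref{lem:resolvent}, and let $Y_0$ and $Y$ be complex Banach spaces.

\begin{lemma}\label{lem:multiplier}
Let $F$ and $m$ be holomorphic near $\Sigma$, with values in $Y$ and in the bounded operators from $Y_0$ to $Y$, respectively.
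\begin{enumerate}[label=\emph{(\roman*)},leftmargin=*]
\item If $\|F(z)\|\le M\zz^{-1}$ on $\Sigma$, then $F$ is the Laplace transform of a function in $\Hb(Y)$ of norm at most $CM$.
\item If $\|m(z)\|\le M$ on $\Sigma$ and $f\in\Hb(Y_0)$, then $m\hat f$ is the Laplace transform of a function in $\Hb(Y)$ of norm at most $CM\|f\|_{\Hb(Y_0)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $z$ by $z-\omega$ removes the exponential weight and moves the vertex of $\Sigma$ to $-2\delta$, where $2\delta=\omega_1-\omega>0$. We may assume $M=1$.

(i) Let $\kappa(t)=(2\pi\mathrm i)^{-1}\int\Exp^{zt}F(z)\,dz$. The path consists of the parts of $\del\Sigma$ with $|z+2\delta|\ge1/t$ and the arc $|z+2\delta|=1/t$ in $\Sigma$. Then $\hat\kappa=F$, see \cite[Theorem 2.6.1]{ABHN11}. Since $\|F(z)\|\le C/|z+2\delta|$, differentiation under the integral gives
\begin{equation}\label{kernel}
\|\kappa^{(j)}(t)\|\le Ct^{-j}\Exp^{-\delta t},\qquad j=0,1,2 .
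\end{equation}
In particular, $\|\kappa(t+\tau)-\kappa(t)\|\le C\min\{1,\tau/t\}$, which proves (i).

(ii) The function $(m(z)-m(0))/z$ satisfies the hypothesis of (i), up to a constant. So it is the Laplace transform of an operator-valued function $\kappa$ satisfying \eqref{kernel}. Let $f$ have norm $1$, and extend it by zero to $t\le0$. With $\ell=\min\{t,1\}$ we have
\begin{equation}\label{increment}
\|f(t-\sigma)-f(t)\|\le C\min\{1,(\sigma/\ell)^\alpha\}\qquad\text{for }t,\sigma>0 .
\end{equation}
Define
\[
\phi(t)=\int_0^\infty\kappa'(\sigma)\big(f(t-\sigma)-f(t)\big)\,d\sigma
=\int_0^t\kappa'(\sigma)\big(f(t-\sigma)-f(t)\big)\,d\sigma+\kappa(t)f(t).
\]
In the first expression, the integral of the norm of the integrand is at most $C(1+|\log\ell|)$. So Fubini's theorem and an integration by parts give, for $\re z>0$,
\[
\hat\phi(z)=\int_0^\infty\kappa'(\sigma)(\Exp^{-z\sigma}-1)\,d\sigma\,\hat f(z)=z\hat\kappa(z)\hat f(z)=(m(z)-m(0))\hat f(z).
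\]
Thus $m\hat f$ is the transform of $\phi+m(0)f$, and it remains to estimate $\phi$.

The second expression for $\phi$, together with \eqref{kernel} and \eqref{increment}, gives $\|\phi(t)\|\le C$. For $t'=t+\tau$ we have
\begin{align*}
\phi(t')-\phi(t)={}&\int_0^{2\tau}\kappa'(\sigma)\big(f(t'-\sigma)-f(t')\big)\,d\sigma-\int_0^\tau\kappa'(\sigma)\big(f(t-\sigma)-f(t)\big)\,d\sigma\\
&+\int_\tau^\infty\big(\kappa'(\sigma+\tau)-\kappa'(\sigma)\big)\big(f(t-\sigma)-f(t)\big)\,d\sigma+\kappa(2\tau)\big(f(t')-f(t)\big).
\end{align*}
The first two terms are bounded by $C\int_0^{2\tau}\sigma^{-1}(\sigma/\ell)^\alpha d\sigma$, and the third by $C\int_\tau^\infty\tau\sigma^{-2}(\sigma/\ell)^\alpha d\sigma$. Since $0<\alpha<1$, all four terms are at most $C(\tau/\ell)^\alpha$.
\end{proof}

\begin{thebibliography}{ABHN11}

\bibitem[ABHN11]{ABHN11} W.~Arendt, C.~J.~K.~Batty, M.~Hieber and F.~Neubrander, \emph{Vector-valued Laplace Transforms and Cauchy Problems}, 2nd ed., Birkh\"auser, 2011.

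\bibitem[BL76]{BeLo76} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, 1976.

\bibitem[Bla63]{Bla63} D.~T.~Blackstock, \emph{Approximate equations governing finite-amplitude sound in thermoviscous fluids}, Report GD-1463-52, General Dynamics Corp., Rochester, 1963.

\bibitem[BW26]{BoWi26} T.~Boudjeriou and M.~Winkler, \emph{Global smooth behavior in Kuznetsov and Westervelt type viscous wave equations: A unifying approach covering $W^{1,q}$-small initial data}, arXiv:2609.02795.

\bibitem[Bru16]{Bru16} R.~Brunnhuber, \emph{Well-posedness and exponential decay of solutions for the Blackstock--Crighton--Kuznetsov equation}, J. Math. Anal. Appl. 433 (2016); arXiv:1405.6494.

\bibitem[BK14]{BrKa14} R.~Brunnhuber and B.~Kaltenbacher, \emph{Well-posedness and asymptotic behavior of solutions for the Blackstock--Crighton--Westervelt equation}, Discrete Contin. Dyn. Syst. 34 (2014); arXiv:1311.1692.

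\bibitem[BM15]{BrMe15} R.~Brunnhuber and S.~Meyer, \emph{Optimal regularity and exponential stability for the Blackstock--Crighton equation in $L_p$-spaces with Dirichlet and Neumann boundary conditions}, arXiv:1506.02918; J. Evol. Equ. 16 (2016). Statements and numbers refer to the arXiv version of June 2015.

\bibitem[CK19]{CeKy19} A.~Celik and M.~Kyed, \emph{Nonlinear acoustics: Blackstock--Crighton equations with a periodic forcing term}, J. Math. Fluid Mech. 21 (2019); arXiv:1710.06457.

\bibitem[CIP23]{CIP23} W.~Chen, R.~Ikehata and A.~Palmieri, \emph{Asymptotic behaviors for Blackstock's model of thermoviscous flow}, Indiana Univ. Math. J. 72 (2023); arXiv:2104.09870.

\bibitem[Cri79]{Cri79} D.~G.~Crighton, \emph{Model equations of nonlinear acoustics}, Annu. Rev. Fluid Mech. 11 (1979), 11--33.

\bibitem[Dei85]{Dei85} K.~Deimling, \emph{Nonlinear Functional Analysis}, Springer, 1985.

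\bibitem[GLP21]{GLP21} L.~R.~Gambera, C.~Lizama and A.~Prokopczyk, \emph{Well-posedness for the abstract Blackstock--Crighton--Westervelt equation}, J. Evol. Equ. 21 (2021); doi:10.1007/s00028-020-00580-3.

\bibitem[KT18]{KaTh18} B.~Kaltenbacher and M.~Thalhammer, \emph{Fundamental models in nonlinear acoustics part I. Analytical comparison}, Math. Models Methods Appl. Sci. 28 (2018); arXiv:1708.06099.

\bibitem[KL12]{KoLa12} H.~Koch and T.~Lamm, \emph{Geometric flows with rough initial data}, Asian J. Math. 16 (2012), 209--235.

\bibitem[Lun95]{Lun95} A.~Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.

\bibitem[MW11]{MeWi11} S.~Meyer and M.~Wilke, \emph{Optimal regularity and long-time behavior of solutions for the Westervelt equation}, Appl. Math. Optim. 64 (2011); arXiv:1502.05816.

\bibitem[MW13]{MeWi13} S.~Meyer and M.~Wilke, \emph{Global well-posedness and exponential stability for Kuznetsov's equation in $L_p$-spaces}, Evol. Equ. Control Theory 2 (2013); arXiv:1209.1456.

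\bibitem[MP01]{MiPo01} E.~Mitidieri and S.~I.~Pohozaev, \emph{A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math. 234 (2001).

\bibitem[Mos66]{Mos66} J.~Moser, \emph{A rapidly convergent iteration method and non-linear partial differential equations I}, Ann. Scuola Norm. Sup. Pisa 20 (1966), 265--315.

\bibitem[Nir59]{Nir59} L.~Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa 13 (1959), 115--162.

\bibitem[SW21]{SeWi21} C.~Seis and D.~Winkler, \emph{A well-posedness result for a system of cross-diffusion equations}, J. Evol. Equ. 21 (2021); arXiv:2011.09186.

\bibitem[Ste80]{Ste80} H.~B.~Stewart, \emph{Generation of analytic semigroups by strongly elliptic operators under general boundary conditions}, Trans. Amer. Math. Soc. 259 (1980), 299--310.

\end{thebibliography}

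\end{document}
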